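# When does a random oracle help? The algorithmic Ahlswede–Körner lemma and the Muchnik–Romashchenko conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several basic principles of algorithmic information theory have been proved only for stochastic strings. We determine whether two of them survive without that assumption. The algorithmic Ahlswede–Körner lemma holds for every pair of strings, with logarithmic precision. Consequently, a random oracle does not change the Gray–Wyner profile or the extended profile of any pair. However, the Muchnik–Romashchenko conjecture that independent information preserves all existential complexity properties is false. It fails by Ω(√n) bits for a pair of strings, one of them antistochastic, and two existential quantifiers. The Ahlswede–Körner lemma itself fails for five strings.

## 1. Introduction

A string is *stochastic* if it is a typical element of a simple finite set. Milovanov [1] studied the opposite extreme, *antistochastic* strings, and proposed them as a source of counterexamples. Behind this lies a general question: do non-stochastic strings obey the same information laws as stochastic ones? For linear inequalities they do. This paper is about laws that assert the existence of auxiliary strings.

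We write $C$ for plain complexity and $I$ for mutual information. The symbols $\lesssim$ and $\approx$ hide an additive $O(\log n)$, where the complexities of all strings involved are $O(n)$. We call $u$ *simple given* $v$ if $C(u|v)\approx0$.

The *profile* of a tuple is the vector of complexities of its subtuples. Let $\mathcal P_l(\bar x)$ be the set of profiles of all extensions $(\bar x,w_1,\dots,w_l)$. The set $\mathcal P_1(x,y)$ is the *extended profile* of a pair. Its *Gray–Wyner profile* is
$$GW(x,y)=\{(p,a,b):\ \exists w\ \ C(w)\le p,\ C(x|w)\le a,\ C(y|w)\le b\}.$$
It describes how much common information can be extracted from $x$ and $y$. We consider two principles.

- **Stability (the Muchnik–Romashchenko conjecture).** If $I(r:\bar x)\approx0$, then adding $r$ to all conditions changes $\mathcal P_l(\bar x)$ by only $O(\log n)$.
- **The Ahlswede–Körner property.** For every $z$ there is a $w$, simple given $\bar x$, such that $C(x_I|w)\approx C(x_I|z)$ for every subtuple $x_I$.

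### Previous results

Muchnik and Romashchenko [2] proved stability for stochastic tuples, using an Ahlswede–Körner lemma restricted to that case. For arbitrary strings they handled the special property of completely extractable mutual information, with precision $o(n)$. The conjecture is discussed again in [4].

Romashchenko, Shen and Zimand [3] list the following problems as open.

- **Q8.** Does the extended profile of a pair carry more information than its Gray–Wyner profile?
- **Q9.** Do random oracles preserve the Gray–Wyner profile and the other profiles of a pair?
- **Q10.** Does every pair have the Ahlswede–Körner property?

### New results

Let $\lambda$ be the uniform measure on oracles $\zeta\in\{0,1\}^{\mathbb N}$. Our positive results come from a coding theorem for two strings at once.

**Theorem 1.** Let $C(x),C(y),a,b,p\le n$. If
$$\lambda\{\zeta: C^\zeta(x)\le a,\ C^\zeta(y)\le b\}\ge 2^{-p},$$
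then some $w$, simple given $(x,y)$, satisfies $C(w)\lesssim p$, $C(x|w)\lesssim a$ and $C(y|w)\lesssim b$.

**Theorem 2 (Ahlswede–Körner lemma for all pairs).** For all $x,y,z$ of complexity at most $n$ there is a $w$, simple given $(x,y)$, with
$$C(x|w)\approx C(x|z),\qquad C(y|w)\approx C(y|z),\qquad C(x,y|w)\approx C(x,y|z).$$

**Corollary 3.** Let $C(x),C(y),\delta\le n$.

1. $GW(x,y)$ determines $\mathcal P_1(x,y)$ with precision $O(\log n)$.
2. If $C(r)\le n$ and $I(r:x,y)\le\delta$, then conditioning on $r$ changes both sets by $O(\delta+\log n)$.
3. The same bound holds for relativization to any oracle outside a set of measure $2^{-\delta}$.

One more quantifier reverses the answer.

**Theorem 4 (stability is false).** For every large $k$ there are strings $x,y$ of length $O(k^2)$, with $x$ antistochastic, such that the following holds. For a $1-o(1)$ fraction of the strings $r$ of length $128k$, there are $v,w$ of length $O(k^2)$ for which the profile of $(x,y,v,w)$ given $r$ is at distance $\Omega(k)$ from $\mathcal P_2(x,y)$.

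Most $r$ satisfy $I(r:x,y)=O(\log k)$, so this refutes the conjecture. With more strings, one quantifier is enough.

**Theorem 5.** For every large $k$ there is a tuple $\bar x$ of five strings of length $O(k^5)$ such that the following holds. For a $1-o(1)$ fraction of the strings $r$ of some length $O(k)$, there is a $w$ of length $O(k)$ for which the profile of $(\bar x,w)$ given $r$ is at distance $\Omega(k)$ from $\mathcal P_1(\bar x)$. Moreover, the Ahlswede–Körner property fails for $\bar x$ by $\Omega(k)$ bits.

These results answer Q9 and the part of Q8 stated above. They answer Q10 with precision logarithmic in the complexities of $x$, $y$ and $z$.

## 2. Tools and credits

We use symmetry of information freely. We write $u^*$ for the first shortest program for $u$ found by a search. Each of $u,u^*$ is simple given the other. We also use three published results.

**Muchnik's theorem for two conditions [5].** If $C(u|v_1),C(u|v_2)\le l$, there is a string $h$ of length $\lesssim l$, simple given $u$, such that $u$ is simple given $(h,v_1)$ and given $(h,v_2)$.

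**Antistochastic strings [1].** For every large $N$ there is an $O(\log N)$-antistochastic string $x$ of length $2N$ and complexity $N'=N+O(\log N)$. It satisfies $C(\Omega_{N'}|x)=O(\log N)$, where $\Omega_{N'}$ is the number of strings of complexity at most $N'$. We need no other property of these strings.

**Low-degree test ([6], improving [7]).** There is a $\tau>0$ with the following property. Let $f:\mathbb F_q^m\to\mathbb F_q$, and assign to each line $\ell$ a polynomial $g_\ell$ of degree at most $d$. Suppose
$$\Pr_{\ell,\,p\in\ell}[g_\ell(p)=f(p)]\ge\varepsilon>\varepsilon_0>(d/q)^\tau.$$
Then some polynomial of degree at most $d$ agrees with $f$ on at least an $\varepsilon-\varepsilon_0$ fraction of the points. This result is used only for Theorem 5.

The blocks in Section 4 are a measure version of the standard models of algorithmic statistics [9, 10], which also drive the main proof of [1]. Section 3 combines ε-net sampling with Maurey's empirical method. The Shannon analogue of Corollary 3(1) is due to Li and El Gamal [8]. Section 6 builds on the local decoding of Reed–Muller codes. Section 7 borrows ideas from the sum-check protocol [11] and from Håstad's Fourier analysis of linear tests [12].

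## 3. Universal subcovers

A single fractional cover can be rounded by sampling. We need one sample that rounds all fractional subcovers simultaneously.

A *weighting* $\phi$ assigns nonnegative rational weights to the subsets of a finite set $Y$. Let $|\phi|$ be its total weight, and put
$$U_\phi=\Big\{y\in Y:\sum_{D\ni y}\phi(D)\ge1\Big\}.$$

**Lemma 6.** Let $N$ be large, $|Y|\le2^N$ and $1\le|\nu|\le2^N$. From $\nu$ and $N$ one can compute a list of $M=\lceil200N^3|\nu|\rceil$ sets of positive weight with the following property. For every weighting $\phi\le\nu$, the set $U_\phi$ is covered by at most $17N|\phi|$ members of the list.

*Proof.* For $0\le j\le N+1$, a *$j$-test* is a sequence of $12N2^j$ points of $Y$. A set *passes* the test if it contains at least $6N$ of its terms. The test is *heavy* if the passing sets have total $\nu$-weight at least $2^j/(16N)$.

Draw $M$ sets independently from $\nu/|\nu|$. The probability that none passes a given heavy $j$-test is at most $\exp(-12.5N^22^j)$. There are at most $2^{12N^22^j}$ such tests. By a union bound, some list contains a passing set for every heavy test. Find such a list by exhaustive search.

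Now fix $\phi\le\nu$ and a nonempty $U\subseteq U_\phi$, and let $\mu$ be uniform on $U$. We claim that some list member has $\mu$-measure at least $1/(16|\phi|)$.

We have $\sum_D\phi(D)\mu(D)\ge1$. Sets with $\mu(D)<1/(2|\phi|)$ contribute at most $1/2$. Divide the other sets into the classes $2^{-j}\le\mu(D)<2^{1-j}$, for $0\le j\le N+1$. Some class contributes at least $1/(4N)$. That class has $\nu$-weight at least $2^j/(8N)$, and $2^{-j}>1/(4|\phi|)$.

Draw the terms of a $j$-test independently from $\mu$. By Chernoff's bounds, each set in the class fails with probability at most $e^{-N}$. Each set of measure below $2^{-j-2}$ passes with probability at most $e^{-N}$. Since $(M+2)e^{-N}<1$, some test is passed by at least half of the class, by weight, and by no list member of measure below $2^{-j-2}$. This test is heavy, so some list member passes it. That member proves the claim.

Apply the claim repeatedly to the uncovered part of $U_\phi$. Nothing remains after $\lceil16N|\phi|\rceil$ steps. If $U_\phi\ne\emptyset$, then $|\phi|\ge1$, so this is at most $17N|\phi|$ steps. ∎

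## 4. Proof of Theorem 1

The descriptions of $x$ and of $y$ may be discovered at very different times. We will fix a sample at the earlier time. Lemma 6 ensures that it still works at the later time.

Replacing $x,y$ by $x^*,y^*$, assume that both belong to the set $S$ of strings of length at most $n$.

**Step 1: blocks.** For $E\subseteq S\times\{0,1\}^{\mathbb N}$, define its mass by $\|E\|=\sum_s\lambda\{\zeta:(s,\zeta)\in E\}$. The set
$$E_a=\{(s,\zeta):C^\zeta(s)\le a\}$$
has mass below $2^{a+1}$. It can be enumerated as a disjoint union of sets of the form $\{s\}\times\text{cylinder}$.

Subdividing cylinders when necessary, group the enumeration into consecutive *packets* of mass exactly $2^{-p-2}$. Fewer than $2^{a+p+3}$ packets are ever completed, and the remainder has mass at most $2^{-p-2}$.

Write the final number of packets as $2^{j_1}+2^{j_2}+\cdots$ with $j_1>j_2>\cdots$. The first $2^{j_1}$ packets form the first *block*, the next $2^{j_2}$ form the second, and so on. Each block is a finite object. Do the same for $E_b$, and run both enumerations on a common clock. Blocks have two properties.

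- **(B1)** A block $A$ of $E_a$ satisfies $C(A)+\log\|A\|\lesssim a$, and likewise for $E_b$.
- **(B2)** If the first packet of a block has appeared by time $t$, the block is simple given $t$.

Indeed, a block of $2^j$ packets is preceded by $h2^{j+1}$ packets, for some $h<2^{a+p+2-j}$. It is determined by $h$, $j$ and the parameters, which gives (B1). At the time in (B2), the number of completed packets lies in $[h2^{j+1},(h+1)2^{j+1})$. So $t$ and $j$ determine $h$.

**Step 2: choosing two blocks.** Consider the oracles $\zeta$ for which $(x,\zeta)$ lies in a packet of $E_a$ and $(y,\zeta)$ lies in a packet of $E_b$. They have measure at least $2^{-p-1}$. Let $t$ be the first time at which the completed packets witness this bound. Then $t$ is simple given $(x,y)$.

There are $O(n^2)$ pairs of blocks. Hence some blocks $A\subseteq E_a$ and $B\subseteq E_b$, both started by time $t$, account for measure at least $2^{-p-O(\log n)}$. By (B2), both are simple given $(x,y)$.

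The theorem is symmetric in $(x,a)$ and $(y,b)$, so assume that $B$ starts no later than $A$. The starting time of $A$ is simple given $A$. By (B2), **$B$ is simple given $A$**.

Put $B_\zeta=\{s:(s,\zeta)\in B\}$, so $|B_\zeta|<2^{b+1}$. By another pigeonhole argument, there are integers $0\le\beta\le b$ and $p'\approx p$ such that the set $Z=\{\zeta:2^\beta\le|B_\zeta|<2^{\beta+1}\}$ satisfies
$$\lambda\{\zeta\in Z:(x,\zeta)\in A,\ y\in B_\zeta\}\ge2^{-p'}.\tag{1}$$

**Step 3: sampling.** For $D\subseteq S$ and $s\in S$, define
$$\nu(D)=2^{p'}\lambda\{\zeta\in Z:B_\zeta=D\},$$
$$\phi_s(D)=2^{p'}\lambda\{\zeta\in Z:B_\zeta=D,\ (s,\zeta)\in A\}.$$
Apply Lemma 6 to $\nu$ with $N=O(n)$. The resulting list $D_1,\dots,D_M$ is simple given $B$, and each member has size below $2^{\beta+1}$.

Let $I_s$ be the first smallest set of indices whose sets cover $U_{\phi_s}$. The set $\{(s,i):i\in I_s\}$ is simple given $A$. Its size is at most
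$$17N\sum_s|\phi_s|\le17N2^{p'}\|A\|.$$

By (1), $y\in U_{\phi_x}$. Let $i$ be the least index in $I_x$ with $y\in D_i$. Then $i$ is simple given $(x,y)$, and
$$C(i)\lesssim p+\log\lambda(Z),\qquad C(y|i,B)\lesssim\beta,$$
$$C(x,i,B)\lesssim C(A)+p+\log\|A\|\lesssim a+p.$$

**Step 4: assembling $w$.** Put $\sigma=\max(0,C(B)+\beta-b)$, so $\sigma\le C(B)$. Since $\lambda(Z)\le\min(1,2^{-\beta}\|B\|)$, property (B1) gives $\log\lambda(Z)\lesssim-\sigma$.

Let $w_0$ consist of $i$ and the first $\sigma$ bits of $B^*$. Then
$$C(w_0)\lesssim p,\qquad C(y|w_0)\lesssim C(B)-\sigma+\beta\le b,\qquad C(x,w_0)\lesssim a+p.$$

Obtain $w$ by adding to $w_0$ the first $\max(0,C(x|w_0)-a)$ bits of the first shortest program for $x$ given $w_0$. Then $C(x|w)\lesssim a$ and $C(y|w)\lesssim b$. Also
$$C(w)\lesssim\max\big(C(w_0),\,C(x,w_0)-a\big)\lesssim p.$$
Every part of $w$ is simple given $(x,y)$. ∎

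## 5. Proofs of Theorem 2 and Corollary 3

We first turn upper bounds into equalities.

**Lemma 7.** Suppose that $a\lesssim C(x)$, $b\lesssim C(y)$ and $\max(a,b)\lesssim c$. Suppose also that some $w_0$, simple given $(x,y)$, satisfies
$$C(w_0)\lesssim C(x,y)-c,\qquad C(x|w_0)\lesssim a,\qquad C(y|w_0)\lesssim b.$$
Then some $w$, simple given $(x,y)$, satisfies $(C(x|w),C(y|w),C(x,y|w))\approx(a,b,c)$.

*Proof.* For $w$ simple given $(x,y)$, the conclusion is equivalent to $(C(w),C(w|x),C(w|y))\approx(p,p_x,p_y)$, where
$$p=C(x,y)-c,\qquad p_x=C(y|x)-c+a,\qquad p_y=C(x|y)-c+b.$$
Let $(a_0,b_0,c_0)=(C(x|w_0),C(y|w_0),C(x,y|w_0))$. Then $a_0\lesssim a$, $b_0\lesssim b$ and $c_0\gtrsim c$.

Muchnik's theorem gives a description of $x$ given $(y,w_0)$ that is simple given $x$ and has length $\approx c_0-b_0$. This description is incompressible given $(y,w_0)$, up to $O(\log n)$, and so are its prefixes. Let $\alpha$ be a prefix of length $\approx(c_0-b_0)-(c-b)$. The hypotheses put this length in the admissible range.

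Symmetrically, choose $\beta$ of length $\approx(c_0-a_0)-(c-a)$, simple given $y$ and incompressible given $(x,w_0)$. For $w_1=(w_0,\alpha,\beta)$ we get
$$C(w_1|x)\approx C(w_0|x)+|\beta|\approx p_x,\qquad C(w_1|y)\approx p_y,$$
$$C(w_1)\approx C(w_0)+|\alpha|+|\beta|\approx p+(c_0-c)+(a-a_0)+(b-b_0)\gtrsim p.$$

Apply Muchnik's theorem to $w_1$ with conditions $x$ and $y$. It gives a string $h$ of length $\lesssim\max(p_x,p_y)\lesssim p$. Add longer and longer prefixes of $w_1^*$ to $h$ until the complexity is $\approx p$, and call the result $w$.

The string $w$ is simple given $w_1$. Conversely, $w_1$ is simple given $(w,x)$ and given $(w,y)$. Hence $C(w|x)\approx p_x$ and $C(w|y)\approx p_y$. ∎

The same proof works with error $O(\delta+\log n)$ in both the hypotheses and the conclusion.

*Proof of Theorem 2.* Put $(a,b,c)=(C(x|z),C(y|z),C(x,y|z))$. Let $W$ be the set of programs of length $C(z)$ whose output $z'$ satisfies $C(x|z')\le a$ and $C(y|z')\le b$. This set contains $z^*$ and can be enumerated from $x,y$ and $O(\log n)$ bits. Hence $\log|W|\gtrsim C(z|x,y)$.

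Every oracle $\zeta$ that begins with an element of $W$ has $C^\zeta(x)\lesssim a$ and $C^\zeta(y)\lesssim b$. These oracles have measure $|W|2^{-C(z)}$, and
$$C(z)-\log|W|\lesssim I(z:x,y)\approx C(x,y)-c.$$
Apply Theorem 1 and then Lemma 7. ∎

*Proof of Corollary 3.* (1) The set $GW(x,y)$ determines $C(x)$, $C(y)$ and $C(x,y)$. The rest of the profile of $(x,y,z)$ is specified by
$$(a,b,c,e)=(C(x|z),C(y|z),C(x,y|z),C(z|x,y)).$$
We claim that, with logarithmic precision, the possible quadruples are exactly those with
$$(C(x,y)-c,a,b)\in GW(x,y),\quad a\le C(x),\quad b\le C(y),\quad \max(a,b)\le c,\quad e\ge0.\tag{2}$$
Necessity follows from Theorem 2. For sufficiency, Theorem 2 makes the Gray–Wyner witness simple given $(x,y)$. Apply Lemma 7 and append $e$ independent random bits.

(2) Conditioning can only enlarge $GW$, up to $O(1)$. Conversely, if $z$ witnesses $(p,a,b)$ given $r$, then $I(z,r:x,y)\lesssim p+\delta$. Theorem 2 applied to $(z,r)$ gives an unconditional witness for $(p+\delta,a,b)$, up to $O(\log n)$.

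(3) It suffices to consider the $T=O(n^3)$ triples with entries at most $3n$. For each triple $(p,a,b)$, let $G$ be the set of oracles relative to which it lies in $GW(x,y)$. Discard $G$ if $\lambda(G)<2^{-\delta}/T$. In total we discard measure at most $2^{-\delta}$.

For a remaining $G$, prefix each $\zeta\in G$ with a $(p+1)$-bit encoding of a $\zeta$-program for a witness. The resulting oracles have measure at least $2^{-p-1}\lambda(G)$. Relative to them, $x$ and $y$ have complexities $\lesssim a$ and $\lesssim b$. By Theorem 1, $(p+\delta,a,b)$ lies in $GW(x,y)$ up to $O(\log n)$.

Finally, the proof of (1) relativizes with constants independent of the oracle, and it tolerates an error $O(\delta+\log n)$ in the conditions (2). So both statements about $GW$ transfer to $\mathcal P_1$. ∎

## 6. Proof of Theorem 4

Set
$$L=2^k,\qquad s=32k,\qquad q=2^s=L^{32},\qquad m=4s+1,\qquad d=2m.$$
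Consider the following system in the unknowns $v,w$:
$$\begin{gathered}C(v)<s/2+\Delta,\qquad C(v|x)<\Delta,\qquad C(y|w)<s+\Delta,\\ C(w|v)<(m-1+d)s+\Delta,\qquad C(w|x)<(m-1)s+\Delta.\end{gathered}\tag{3}$$
We construct $x,y$ for which (3) has no solution with $\Delta=k$. For most $r$, it will have a solution with $\Delta=O(\log k)$ once $r$ is added to all conditions. This proves the theorem, since conditional complexities are differences of profile entries.

The string $x$ will determine a polynomial, and $y$ will be a point of its graph. The polynomial will have a short leading coefficient in almost every direction from a fixed set, but not in the directions that short programs can exploit.

Let $\mathbb F=\mathbb F_q$, and let $G$ be its subfield of size $\sqrt q$. Put $R=\{1\}\times\{0,1\}^{m-1}\subset\mathbb F^m$, so $|R|=q^4$. For a polynomial $f$ of degree at most $d$, let $\bar f$ be its homogeneous part of degree $d$. Thus $\bar f(e)$ is the coefficient of $t^d$ in $f(u+te)$.

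Define
$$\begin{aligned}V&=\{v:C(v)<s/2+k\},\\ W_v&=\{w:C(w|v)<(m-1+d)s+k\}\qquad(v\in V),\\ Y_w&=\{y\in\mathbb F^m\times\mathbb F:C(y|w)<s+k\}\qquad(w\in\textstyle\bigcup_vW_v).\end{aligned}$$
Their sizes are below $L\sqrt q$, $Lq^{m-1+d}$ and $Lq$, respectively. The next lemma uses only these bounds.

**Lemma 8.** There is a polynomial $f:\mathbb F^m\to\mathbb F$ of degree at most $d$ such that:

1. $\bar f(e)\in G$ for all but a $1/q$ fraction of $e\in R$.
2. For any $V'\subseteq V$ of size at most $L$, the graph of $f$ cannot be covered by $Lq^{m-1}$ sets $Y_w$ with $w\in\bigcup_{v\in V'}W_v$.

*Proof.* **Rich arcs.** An *arc* is the graph of a polynomial of degree at most $d$ over an affine line of $\mathbb F^m$. Its *direction* is that of the line, taken up to scaling. An arc has $q$ points, and distinct arcs share at most $d$ points.

Call an arc *rich for $w$* if at least $\theta=q/L^3$ of its points lie in $Y_w$. Fewer than $2L^4$ arcs are rich for a given $w$. Otherwise, inclusion–exclusion would give $|Y_w|\ge2Lq-2L^8d\ge Lq$.

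Let $\Gamma_v$ be the set of arcs that are rich for some $w\in W_v$. Then
$$|\Gamma_v|\le H:=2L^5q^{m-1+d}.$$
Delete from $R$ every direction shared by more than $H/q^2$ arcs of some $\Gamma_v$. At most $|V|q^2\le q^3$ directions are deleted. Let $T$ be the set that remains.

**The random polynomial.** Choose $f$ uniformly from the additive group of polynomials of degree at most $d$ with $\bar f(T)\subseteq G$. Property 1 then holds.

For every $e\ne0$ there is a form of degree $d$ that is nonzero at $e$ and vanishes at all points of $R$ not proportional to $e$. If $e$ is proportional to $r\in R$, start with $\prod_{i\ge2}(X_i-(1-r_i)X_1)$. Otherwise, start with some $X_i(X_i-X_1)$ that is nonzero at $e$. In either case, multiply by a power of a coordinate that is nonzero at $e$.

It follows that the values $\bar f(e)$ for $e\in T$ are independent and uniform in $G$. For any direction outside $T$, the value is uniform in $\mathbb F$.

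The lower part $h=f-\bar f$ is independent of $\bar f$ and uniform among polynomials of degree at most $d-1$. Its restriction to any line is uniform. Moreover:

- Its restrictions to two skew lines are independent. Indeed, every affine function on one line extends to an affine function vanishing on the other, and we may take products of these.
- Given its restriction to one line, its restriction to a different parallel line takes at least $q^{d-1}$ equally likely values. To see this, multiply polynomials of degree at most $d-2$ by an affine function equal to $0$ on the first line and $1$ on the second.
- Its values at $2d-1$ distinct points, no three collinear, are independent and uniform. To isolate one point, pair up the others. For each pair, take an affine function vanishing on the pair but not at that point, and multiply these functions.

We obtain the following bounds on the probability of lying in the graph of $f$.

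| Configuration | Probability at most |
|---|---|
| Any one arc | $q^{-d}$ |
| One arc with direction outside $T$ | $q^{-d-1}$ |
| Two arcs over skew lines with directions in $T$ | $q^{-2d-1}$ |
| Two arcs over distinct parallel lines | $q^{-2d+1}$ |

**The graph contains few rich arcs.** Let $N_v$ and $N'_v$ count the arcs of $\Gamma_v$ that lie in the graph and have direction inside and outside $T$, respectively. By Markov's inequality,
$$\Pr[\exists v:\ N'_v>q^{m-1}/L^2]\le L\sqrt q\cdot\frac{Hq^{-d-1}L^2}{q^{m-1}}=2L^{-8}.$$

For $N_v$ we use the second moment. A line meets at most $q|R|=q^5$ lines with directions in $R$, and the graph contains just one arc over each line. Separating skew pairs, distinct parallel pairs, and pairs of lines that meet, we get
$$\mathbb E N_v^2\le H^2q^{-2d-1}+\frac{H^2}{q^2}q^{-2d+1}+q^5Hq^{-d}\le12L^{10}q^{2m-3}.$$
Therefore
$$\Pr[\exists v:\ N_v>q^{m-1}/L^2]\le L\sqrt q\cdot12L^{14}/q=12/L.$$

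**Few other points are covered.** Let $A_w$ be the set of $u$ such that $(u,f(u))$ lies in $Y_w$ but on no arc that is both rich for $w$ and contained in the graph. Every line contains fewer than $\theta$ points of $A_w$.

Put $t=2d-1$. Suppose $|A_w|\ge t^2\theta$. Choosing points one at a time, we find at least $\theta^t$ sequences of $t$ distinct points of $A_w$ with no three collinear. The expected number of such sequences is at most $|Y_w|^tq^{-t}\le L^t$. Hence
$$\Pr[|A_w|\ge t^2\theta]\le(L/\theta)^t=q^{-7(4m-1)/8}.$$
There are at most $q^{3m}$ relevant strings $w$, so a union bound over them gives $o(1)$.

Fix an $f$ that avoids all three bad events. A family as in property 2 then covers at most
$$L\cdot\frac{2q^{m-1}}{L^2}\cdot q+Lq^{m-1}t^2\theta=\Big(\frac2L+\frac{t^2}{L^2}\Big)q^m<q^m$$
points of its graph. ∎

**Choosing $x$ and $y$.** Given $k$, all the sets $V,W_v,Y_w$ can be enumerated together. The enumeration has $2^{O(k^2)}$ items. So the time at which its last item appears has complexity at most $N/2$, for some $N=O(k^2)$.

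Let $x$ be the antistochastic string of length $2N$ from Section 2. From $x$ and $O(\log k)$ bits we can list all strings of complexity at most $N'$, and so bound that time. We can then compute all the sets and search for the first $f$ satisfying Lemma 8. Thus $C(f|x)=O(\log k)$.

Fewer than $L$ strings $v$ satisfy $C(v|x)<k$. Fewer than $Lq^{m-1}$ strings $w$ satisfy $C(w|x)<(m-1)s+k$. By property 2, there is a point $y=(u,f(u))$ for which (3) has no solution with $\Delta=k$.

**Solving the system given $r$.** Let $r\in\{0,1\}^{m-1}$ and $e=(1,r)$. For all but a $1/q$ fraction of $r$, we have $\bar f(e)\in G$. Take $v=\bar f(e)$, and let $w$ be the arc of $f$ over the line $u+\mathbb Fe$. Given $r$, and up to $O(\log k)$ bits:

- $v$ takes $s/2$ bits to describe and is computable from $x$.
- The line takes $(m-1)s$ bits to describe, and together with $x$ it determines $w$.
- Given $v$, the line and $d$ further coefficients determine $w$.
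- Given $w$, one field element determines $y$.

So (3) holds given $r$ with $\Delta=O(\log k)$. ∎

## 7. Proof of Theorem 5

We first put the low-degree test into list form, by a standard argument.

**Lemma 9.** There is a constant $c_0$ such that the following holds whenever $d,J\ge2$ and $q\ge(dJ)^{c_0}$. Suppose each $p\in\mathbb F_q^m$ is given a set $S(p)$ of at most $J$ field elements. Then there is a list $\mathcal L$ of at most $8J^4$ polynomials of degree at most $d$ such that
$$\Pr_{\ell,\,p\in\ell}\big[g_\ell(p)\in S(p)\setminus\{P(p):P\in\mathcal L\}\big]\le J^{-2}$$
for every assignment of polynomials $g_\ell$ of degree at most $d$ to lines. By averaging, the assignment may be randomized.

*Proof.* Cover the sets $S(p)$ by the values of $J$ functions, and put $\varepsilon=J^{-3}$. For each of these functions $f$, list the polynomials that agree with it on at least an $\varepsilon/4$ fraction of the points. Distinct polynomials agree on at most a $d/q$ fraction, so inclusion–exclusion bounds this list by $8/\varepsilon$.

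Call $p$ *explained* if a polynomial in this list takes the value $f(p)$ there. Suppose that, with probability above $\varepsilon$, the point $p$ is unexplained and $g_\ell(p)=f(p)$. Redefine $f$ to be $p_1^{d+1}$ at the explained points. By the low-degree test, some $P$ of degree at most $d$ agrees with the new function on an $\varepsilon/2$ fraction of the points.

Explained points contribute at most $(d+1)/q\le\varepsilon/4$ to this agreement. So $P$ is in the list and agrees with $f$ at an unexplained point, a contradiction. Take the union of the $J$ lists. ∎

Set
$$a=14k,\qquad\eta=2^{-5a},\qquad J=\eta^{-3},\qquad 2^m=J^5,\qquad d=2m.$$
Let $\mathbb F=\mathbb F_q$ with $q=J^{c_1}$, where $c_1\ge10$ is an integer constant large enough for Lemma 9. The field has characteristic 2. The system is now
$$C(w)<3a+\Delta,\qquad C(w|x_i)<2a+\Delta\ \ (1\le i\le4),\qquad C(w|x_5)>3a-\Delta.\tag{4}$$
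Fourier coefficients are normalized as averages and use the character $(-1)^{\operatorname{Tr}(\cdot)}$.

### Construction

For each $w$ with $C(w)<3a+k$ and each $p\in\mathbb F^m$, consider the indicator of
$$\{\alpha\in\mathbb F:C(w|p,\alpha)<2a+k\}.$$
Let $S_w(p)$ be the set of frequencies at which its Fourier coefficient has absolute value at least $\eta$. Parseval's identity gives $|S_w(p)|\le\eta^{-2}\le J$. Let $\mathcal L_w$ be the list given by Lemma 9. The union $\mathcal L$ of these lists has size at most $2^{3a+k}\cdot8J^4\le2^{m-k}$.

Let $e_1,\dots,e_m$ be the standard basis. Put $\partial_iP(X)=P(X)+P(X+e_i)$ and $\partial=\partial_1\cdots\partial_m$. Every polynomial can be written as
$$P=\sum_{I\subseteq[m]}P_IX^I,\qquad X^I=\prod_{i\in I}X_i,$$
where each $P_I$ is a polynomial in the shift-invariant elements $X_i^2+X_i$. For $K_I=\prod_{i\notin I}(1+X_i)$, checking one variable at a time gives $\partial(K_IP)=P_I$.

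For each nonzero $P\in\mathcal L$, *mark* one set $I$ with $P_I\ne0$. Let $K$ be a random linear combination of the $K_I$ with $I$ marked. For each nonzero $P\in\mathcal L$, the probability that $\partial(KP)=0$ is at most $1/q$. Since $q>|\mathcal L|$, we can fix $K$, of degree at most $m$, such that
$$\partial(KP)\ne0\ \text{ for all nonzero }P\in\mathcal L,\qquad \partial(KX^r)=0\ \text{ for all unmarked }r\subseteq[m].\tag{5}$$

Let $\omega$ encode $k$, the number of strings $w$ considered, and the number of triples $(w,p,\alpha)$ satisfying the inequalities above. It has length $O(k^2)$. Making every choice by exhaustive search, we can compute $K$ from $\omega$.

Fix distinct $t_0,\dots,t_m\in\mathbb F$ and a curve $\gamma:\mathbb F\to\mathbb F^m$ of degree at most $m$ with $\gamma(t_0)=0$ and $\gamma(t_i)=e_i$. A pair $\sigma=(b,c)\in\mathbb F^m\times\mathbb F^m$ defines the surface
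$$\sigma(t,u)=b+\gamma(t)+uc.$$
Consider tuples $g=(g_*,g_0,\dots,g_m)$ of polynomials in $t,u$, each of total degree at most $md$ and of degree at most $d$ in $u$. Let $H_\sigma$ be the vector space of those tuples that satisfy
$$\begin{gathered}g_0(t_0,0)=K(b)g_*(t_0,0),\qquad g_m(t_0,0)=0,\\ g_i(t_0,0)=g_{i-1}(t_0,0)+g_{i-1}(t_i,0)\quad(1\le i\le m).\end{gathered}\tag{6}$$

Choose uniformly $\sigma,t,u$, then $\alpha\in\mathbb F$, $\beta\in\mathbb F^{m+2}$, and a linear functional $\phi$ on $H_\sigma$. Put $p=\sigma(t,u)$ and
$$\psi(g)=\phi(g)+\alpha g_*(t,u)+\langle\beta,g(t,u)\rangle.$$
The five strings are
$$x_1=(p,\alpha),\quad x_2=(\omega,p,\beta),\quad x_3=(\omega,\sigma,\phi),\quad x_4=(\omega,\sigma,\psi),\quad x_5=(\omega,\sigma,t,u).$$
They have length $O(k^5)$, because $\dim H_\sigma=O(k^4)$ and $\log q=O(k)$.

### The system is solvable given a random string

Identify $r\in\{0,1\}^m$ with a subset of $[m]$. It is unmarked with probability at least $1-2^{-k}$. In that case, define $P=(P_*,P_0,\dots,P_m)$ by
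$$P_*=X^r,\qquad P_0=KP_*,\qquad P_i=\partial_iP_{i-1}.$$
These polynomials have degree at most $d$, and $P_m=0$ by (5). Hence $g=P\circ\sigma$ lies in $H_\sigma$. The four field elements
$$\alpha P_*(p),\qquad\langle\beta,P(p)\rangle,\qquad\phi(g),\qquad\psi(g)$$
sum to zero, and the $i$th is computable from $x_i$ and $r$.

Let $w$ consist of the first $a$ bits of each of them, in a fixed basis over $\mathbb F_2$. Any three of these four parts determine the fourth. So the upper bounds in (4) hold given $r$ with $\Delta=O(\log k)$.

With probability $1-o(1)$, all coordinates of $p$ are nonzero, so $P_*(p)\ne0$. Then, for fixed $x_5$ and $r$, the string $w$ is uniform on $2^{3a}$ values. Hence $C(w|x_5,r)\ge3a-\log k$ except with probability $1/k$. Thus, with probability $1-o(1)$ over $(\bar x,r)$, system (4) is solvable given $r$ with $\Delta=O(\log k)$.

### The system is not solvable unconditionally

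Fix $w$ with $C(w)<3a+k$. For fixed $(\sigma,t,u)$, let $f_1(\alpha),f_2(\beta),f_3(\phi),f_4(\psi)$ be the indicators of $C(w|x_i)<2a+k$. The functions $f_1,f_2$ depend on $(\sigma,t,u)$ only through $p$. The functions $f_3,f_4$ depend on it only through $\sigma$. Fourier expansion gives
$$\mathbb E_{\alpha,\beta,\phi}[f_1f_2f_3f_4]=\sum_{g\in H_\sigma}\hat f_1(g_*(t,u))\,\hat f_2(g(t,u))\,\hat f_3(g)\,\hat f_4(g).\tag{7}$$

**Claim.** On average over $(\sigma,t,u)$, the terms with $g\ne0$ have total absolute value at most $2\eta$.

*Proof.* We have $\sum_g|\hat f_3(g)\hat f_4(g)|\le1$. Given $\sigma$, choose each nonzero $g$ with probability $|\hat f_3(g)\hat f_4(g)|$, and otherwise choose $g=0$. This choice is independent of $(t,u)$.

Let $S'(p)$ consist of all coordinates of all vectors $\xi$ with $|\hat f_2(\xi)|\ge\eta$. Its size is at most $(m+2)\eta^{-2}\le J$. Let $\mathcal L'$ be its list from Lemma 9.

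Terms in which $|\hat f_1|$ or $|\hat f_2|$ is below $\eta$ contribute at most $\eta$. It therefore suffices to bound by $\eta$ the probability of the event
$$g\ne0,\qquad g_*(t,u)\in S_w(p),\qquad g_i(t,u)\in S'(p)\ \text{ for all }i.\tag{8}$$
We show that (8) is impossible outside three small exceptional events.

1. For fixed $t$, and conditioned on $c\ne0$, the map $u\mapsto\sigma(t,u)$ is a uniformly random parametrized line. The components of $g(t,\cdot)$ have degree at most $d$ on it. By Lemma 9, outside an event of probability $(m+2)J^{-2}+q^{-m}$, condition (8) implies $g(t,u)=P(p)$ for some tuple $P$ with $P_*\in\mathcal L_w$ and all $P_i\in\mathcal L'$.

2. The point $(t,u)$ is independent of $(\sigma,g)$. Apply the Schwartz–Zippel lemma to each component of $g$ and each list member. Outside an event of probability $(m+2)\cdot8J^4\cdot md/q$, the equality in step 1 implies $g=P\circ\sigma$ identically.

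3. Then (6) says that $P_0+KP_*$, all the $P_i+\partial_iP_{i-1}$, and $P_m$ vanish at the uniform point $b$. The lists give at most $(m+2)(8J^4)^2$ polynomials of these forms, each of degree at most $3m$. Outside an event of probability $(m+2)(8J^4)^2\cdot3m/q$, those that vanish at $b$ are identically zero.

Outside these events, we obtain $\partial(KP_*)=0$. By (5), $P_*=0$. Then every $P_i$ is zero, so $g=0$, contradicting (8). The three exceptional probabilities sum to less than $\eta$. ∎

Call $w$ *dense* for $(\sigma,t,u)$ if $\mathbb Ef_i\ge2^{-a+3k}$ for some $i$. For each $i$, the sum of $\mathbb Ef_i$ over all $w$ is below $2^{2a+k}$. So there are at most $4\cdot2^{3a-2k}$ dense strings, and they can be enumerated from $x_5$. Each of them has $C(w|x_5)\le3a-2k+O(\log k)$, which violates (4) with $\Delta=k$.

For a string that is not dense, the term $g=0$ in (7) is at most $2^{-4a+12k}$. By the claim and a union bound, the probability that (4) has a solution with $\Delta=k$ is at most
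$$2^{3a+k}\big(2^{-4a+12k}+2\eta\big)=o(1).$$
We can therefore fix $\bar x$ for which (4) is unsolvable with $\Delta=k$, but is solvable with $\Delta=O(\log k)$ given a $1-o(1)$ fraction of the strings $r$. This proves the first assertion of Theorem 5.

### Failure of the Ahlswede–Körner property

Choose one such $r$ with $I(r:\bar x)=O(\log k)$. Let $w$ be the solution constructed above, which is computable from $(\bar x,r)$, and put $z=(r,w)$.

Suppose $w'$ satisfies the Ahlswede–Körner conclusion for $z$ with error $\varepsilon k$. Then, up to $O(\varepsilon k+\log k)$,
$$C(w')=I(z:\bar x)=C(w|r),\qquad C(w'|x_i)=I(z:\bar x|x_i)=C(w|x_i,r).$$
For a small enough constant $\varepsilon$, the string $w'$ solves (4) with $\Delta=k$, a contradiction. ∎

## 8. What remains open

With one auxiliary string, both principles hold for pairs and fail for five strings. We have not settled the cases of three and four strings. Our counterexamples have gaps $\Omega(n^{1/2})$ and $\Omega(n^{1/5})$, so they do not exclude versions with error $o(n)$. Finally, Theorem 2 has error $O(\log(C(x,y)+C(z)))$. We do not know whether the dependence on $C(z)$ can be removed when $C(z)$ is superpolynomial in $C(x,y)$.
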